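\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title[Calder\'on--Zygmund inequalities without curvature bounds]{Sharp Calder\'on--Zygmund inequalities on evolving manifolds without curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Wang proved parabolic Calder\'on--Zygmund inequalities for $p\ge2$ on static manifolds and Ricci flows with bounded curvature. We determine what remains true without this bound. On Ricci flows the inequality holds with a constant depending only on $n$ and $p$ exactly when $1<p\le 2$. Under an entropy bound, in dimensions $n\ge3$, it holds exactly when $1<p<4$. On noncollapsed manifolds with bounded Ricci curvature it holds for $1<p<4$, and for all $1<p<\infty$ in dimension four. We also construct complete Ricci-flat manifolds on which it fails for every $p>2$.
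\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the theorem of Calder\'on and Zygmund \cite{CZ}, the Laplacian of a function on $\R^n$ controls its full Hessian in $L^p$ for $1<p<\infty$. On a complete Riemannian manifold $(M^n,g)$ one asks whether
\begin{equation}\label{ell}
\|\nabla^2u\|_{L^p}\le C\{\|u\|_{L^p}+\|\Delta u\|_{L^p}\},\qquad u\in C_c^\infty(M).
\end{equation}
The answer depends on the geometry; see the survey \cite{Pig}. The following is known.
\begin{itemize}
\item G\"uneysu and Pigola \cite{GP} proved \eqref{ell} for all $p$ under bounded Ricci curvature and positive injectivity radius. The upper Ricci bound was removed in \cite{MMPV}.
\item Cao, Cheng and Thalmaier \cite{CCT} proved it for $1<p\le2$ under a lower Ricci bound alone. For $p>2$ they added Kato conditions on $|Rm|^2$ and $|\nabla Rc|^2$.
\item For $p>2$, a lower bound on the sectional curvature is not enough \cite{MV,HMRV}.
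\item Han and Wang \cite{HW,HW2} proved it for $p\geq2$ when $|Rm|$ is bounded.
\end{itemize}

The paper \cite{HW} works with evolving metrics. Put
\[
\M:=M\times[-1,0],\qquad \M':=M\times[-\tfrac14,0],\qquad \square:=\partial_t-\Delta_{g(t)},
\]
and integrate with respect to $d\mu_{g(t)}dt$. Suppose that $g(t)$ is static or a Ricci flow and that $|Rm|\le\Lambda_0$. The main theorem of \cite{HW} bounds a class of singular integrals on $L^p$ for $p\ge2$. Applied to the Hessian of the heat kernel, it gives
\begin{equation}\label{CZ}
\|\dot u\|_{L^p(\M')}+\|\nabla^2u\|_{L^p(\M')}\le C\{\|u\|_{L^p(\M)}+\|\square u\|_{L^p(\M)}\},\qquad u\in C_c^\infty(\M),
\end{equation}
for $p\geq2$, with $C=C(n,p,\Lambda_0)$. Such a constant gives no control as a flow approaches a singularity.

For which $p$ can the dependence on $\Lambda_0$ be removed? We consider two kinds of evolving manifolds, always connected and complete.
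\begin{itemize}
\item[(R)] $g(t)$ is a Ricci flow with $\sup_\M|Rm|<\infty$. This is automatic for closed $M$. The value of the supremum enters none of our constants.
\item[(S)] $g(t)\equiv g$ and $Rc\ge-K$, where $K\geq0$.
\end{itemize}
We call a flow \emph{$\Lambda$-noncollapsed} if its pointed Nash entropy, recalled in Section~\ref{s2}, satisfies $\N_{x,t}(t+1)\ge-\Lambda$ for all $x\in M$ and $t\in(-1,0]$.

\begin{theorem}[\textbf{Main result}]\label{main}
Consider Ricci flows of type {\rm(R)}.
\begin{itemize}
\item[(a)] For $1<p\le2$, inequality \eqref{CZ} holds with $C=C(n,p)$. At the endpoint, for all $\lambda>0$ and with $C=C(n)$,
\begin{equation}\label{weak}
\lambda\,\big|\{X\in\M':|\dot u|+|\nabla^2u|>\lambda\}\big|\le C\{\|u\|_{L^1(\M)}+\|\square u\|_{L^1(\M)}\}.
\end{equation}
\item[(b)] If the flow is $\Lambda$-noncollapsed and $1<p<4$, then \eqref{CZ} holds with $C=C(n,p,\Lambda)$.
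\item[(c)] Both ranges are sharp. If $n\ge2$ and $p>2$, no constant in \eqref{CZ} works for all flows. If $n\ge3$ and $p\ge4$, there is $\Lambda=\Lambda(n)$ such that no constant works for all $\Lambda$-noncollapsed flows. Both failures occur on closed manifolds, and for each term on the left of \eqref{CZ} separately.
\end{itemize}
\end{theorem}

On a closed manifold the entropy bound comes from the initial metric. So part (b) applies up to any finite singular time.

\begin{corollary}\label{cor}
Let $g(t)$, $0\le t<T<\infty$, be a Ricci flow on a closed manifold, and let $1<p<4$. There is $C=C(p,g(0),T)$ such that every smooth function $u$ on $M\times[0,T)$ satisfies
\[
\big\||\dot u|+|\nabla^2u|\big\|_{L^p(M\times[3T/4,T))}\le C\big\||u|+|\square u|\big\|_{L^p(M\times[0,T))}.
\]
\end{corollary}

For static metrics, \eqref{CZ} contains \eqref{ell}, since $u$ may be independent of time. The results listed above do not decide whether a two-sided Ricci bound suffices for $p>2$. It does not, but a volume bound restores the inequality in a definite range.

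\begin{theorem}\label{static}
Consider static manifolds of type {\rm(S)}.
\begin{itemize}
\item[(a)] Inequality \eqref{CZ} for $1<p\le2$ and inequality \eqref{weak} hold, with constants that also depend on $K$.
\item[(b)] Suppose $|Rc|\le K$ and $|B_1(x)|\ge v>0$ for all $x$. Then \eqref{CZ} holds for $1<p<4$, with $C=C(n,p,K,v)$. If $n=4$, it holds for all $1<p<\infty$.
\item[(c)] For each $n\ge4$ there is a complete Ricci-flat $n$-manifold on which \eqref{ell} fails for every $p>2$.
\end{itemize}
\end{theorem}

Part (a) is a parabolic form of the theorem in \cite{CCT}. The closest predecessor of (b) is the Hessian estimate for harmonic functions of Cheeger and Naber \cite{CN}. We do not determine the optimal exponent in (b) for $n\ge5$, and we do not treat the tensor-valued heat equations of \cite{HW}.

Finally we return to the singular integral theorem of \cite{HW}. It needs only Ricci bounds, and its range of exponents cannot be enlarged.

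\begin{theorem}\label{sing}
Let $g(t)$ be any smooth family of complete metrics with $Rc_{g(0)}\ge-K$ and $|\dot g|\le K$. Every $(C_1,C_2)$-Calder\'on--Zygmund operator $\T$ (Definition~\ref{defT}) satisfies
\[
\|\T f\|_{L^p(\M)}\le C(n,p,K,\alpha,C_1,C_2)\|f\|_{L^p(\M)},\qquad 2\le p<\infty.
\]
For $1<p<2$ there is no such bound, even on a static flat torus and with $\M'$ on the left.
\end{theorem}

The positive half of Theorem~\ref{sing} uses the classical method of Coifman and Weiss \cite{CW}. The first two theorems need other arguments, because their hypotheses give no pointwise control of the Hessian of the heat kernel.

\begin{proof}[Outline of proof of parts {\rm(a)}]
Along a Ricci flow the Ricci term in Bochner's formula cancels, and the $L^2$ estimate needs only a lower bound on the scalar curvature. To go below $p=2$ we split the data by solving a parabolic obstacle problem. This idea is taken from Ouyang, Spector and Stockdale \cite{OSS}, who used an elliptic obstacle problem for the Euclidean Riesz transform. Chen, Jiang, Li and Li \cite{CJLL} extended their method to the Riesz transform on complete manifolds.
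\end{proof}

\begin{proof}[Outline of proof of parts {\rm(b)}]
Local estimates bound $\nabla^2u$ in $L^p$ by $\square u$ and $\rho^{-1}\nabla u$, where $\rho$ is a regularity radius. We then prove $\|\rho^{-1}\nabla u\|_{L^p}\le C\|\square u\|_{L^p}$. This is an inequality of Fefferman--Phong type \cite{Fef}, and we obtain it from a Schur test with powers of $\rho$ as weights. The geometric input is the codimension four estimate of Bamler \cite{B2}, or of Cheeger and Naber \cite{CN} in the static case.
\end{proof}

\begin{proof}[Outline of proof of parts {\rm(c)}]
A steady soliton carries a solution of the heat equation whose Hessian is $Rc$. We compose it with a lacunary series, on the cigar and on the Bryant soliton. The Ricci-flat example is a Gibbons--Hawking space whose poles cluster along segments, as in the Ooguri--Vafa metric \cite{GW}.
\end{proof}

\textbf{Structure of this paper:}
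Section~\ref{s2} states the results that we quote. Section~\ref{s3} introduces the regularity radius, and Section~\ref{s4} estimates it against the heat kernel. Theorem~\ref{sing} is proved in Section~\ref{s5}, which is independent of the others. Parts (a) and (b) of Theorems~\ref{main} and~\ref{static} are proved in Section~\ref{s6}. Section~\ref{s7} contains Corollary~\ref{cor} and parts (c).

\medskip
\textbf{List of important notation:}
\begin{itemize}
\item $X=(x,t)$ and $Y=(y,s)$ are points of $\M$, and $dX=d\mu_t(x)dt$.
\item $\M_*:=M\times[-\frac12,0]$ and $\D:=C_c^\infty(M\times(-\frac12,0])$.
\item $I_r(t):=[t-r^2,t+r^2]\cap[-1,0]$ and $P_r(X):=B_t(x,r)\times I_r(t)$.
\item $\B_r$ is the Euclidean ball of radius $r$ about the origin.
\item $H(X;Y)$ is the heat kernel, and $P_{s,t}\phi(x):=\int_MH(X;Y)\phi(y)d\mu_s(y)$.
\item $r_0=r_0(n)<\frac1{10}$ is a small constant, fixed in Proposition~\ref{mom}.
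\end{itemize}

\section{Preliminary}\label{s2}

Write $\partial_td\mu_t=-S\,d\mu_t$. Thus $S=0$ in case (S), and $S$ is the scalar curvature $R$ in case (R). In case (R) the maximum principle gives $R\ge-n/(2(t+1))$, and we set $K:=2n$. Then in both cases $S\ge-K$ for $t\ge-\frac34$. For $-\frac34\le s<t\le0$ and $\phi\in C_c^\infty(M)$ we have
\begin{gather}
P_{s,t}1=1,\qquad \int_MH(X;Y)\,d\mu_t(x)\le e^{K(t-s)},\label{mass}\\
|\nabla P_{s,t}\phi|^2\le \frac{C(K)}{t-s}\,P_{s,t}(\phi^2).\label{grad}
\end{gather}
In case (S), \eqref{grad} is the reverse Poincar\'e inequality \cite[Section 4.7]{BGL}. In case (R) it follows from the maximum principle, since $w=P_{s,t}\phi$ satisfies $\square(2(t-s)|\nabla w|^2+w^2)\le0$.

For a Ricci flow put $d\nu_{X;s}:=H(X;\cdot,s)d\mu_s$. The pointed Nash entropy is
\[
\N_{x,t}(\tau):=-\int_M\log H(X;\cdot,t-\tau)\,d\nu_{X;t-\tau}-\frac n2\log(4\pi\tau)-\frac n2 .
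\]
It is nonpositive, nonincreasing in $\tau$, and bounded below by Perelman's $\mu(g(t-\tau),\tau)$ \cite[Section 5]{B1}. Let $W_s$ be the $1$-Wasserstein distance of $g(s)$, and set
\begin{align*}
P^*(X;r)&:=\{Y\in M\times I_r(t):W_{t-r^2}(\nu_{X;t-r^2},\nu_{Y;t-r^2})<r\},\\
r_{Rm}(X)&:=\sup\{r>0:|Rm|\le r^{-2}\text{ on }P_r(X)\}.
\end{align*}

\begin{theorem}[Bamler]\label{bam}
Consider a $\Lambda$-noncollapsed flow of type {\rm(R)}. All times below lie in $[-\frac34,0]$, and the constants $c,C$ depend on $n$ and $\Lambda$.
\begin{itemize}
\item[(i)] $W_s(\nu_{X;s},\nu_{X';s})$ is nondecreasing in $s$, where $\nu_{X;t}=\delta_x$.
\item[(ii)] There is $c_n\geq 1$ with the following property. For each $X$ and $s<t$ there is a point $z\in M$, called a center of $X$ at time $s$, such that
\[
\int d_s^2(z,\cdot)\,d\nu_{X;s}\le c_n(t-s),\qquad H(X;Y)\le \frac{C}{(t-s)^{n/2}}\exp\Big(-\frac{d_s^2(z,y)}{9(t-s)}\Big).
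\]
\item[(iii)] $|B_t(x,a)|\le C(n)a^ne^{C(n)a^2}$ for all $a>0$ and $t\ge-\frac58$.
\item[(iv)] If $t-r^2\geq-\frac34$ and $R\le r^{-2}$ on $B_t(x,r)$, then $|B_t(x,r)|\ge cr^n$.
\item[(v)] If $0<q<4$ and $t-2r^2\ge-\frac34$, then $\int_{P^*(X;r)}r_{Rm}^{-q}\le C(n,\Lambda,q)\,r^{n+2-q}$.
\end{itemize}
\end{theorem}

Items (i)--(iv) are Lemma 2.7, Proposition 3.12 with Theorem 7.2, Theorem 8.1, and Theorem 6.1 of \cite{B1}. For (iii), Theorem 8.1 is applied at the scale $\min\{a,\frac14\}$. Item (v) is the integral bound on the curvature radius that accompanies the quantitative stratification in \cite[Section 2]{B2}. These papers assume that $M$ is closed; the extension to flows of type (R) is \cite[Appendix A]{B3}.

In the static case let $r_h$ be the $C^1$ harmonic radius. The next statement is the codimension four theorem of \cite{CN}, together with the rescaled form of their volume estimate for the sublevel sets of $r_h$.

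\begin{theorem}[Cheeger--Naber]\label{cn}
Suppose $|Rc|\le K$ and $|B_1(x)|\ge v$ for all $x$. For $0<q<4$ and $r\le1$,
\[
\int_{B_r(x)}r_h^{-q}\le C(n,K,v,q)\,r^{n-q}.
\]
The singular set of any pointed Gromov--Hausdorff limit of such manifolds has dimension at most $n-4$.
\end{theorem}

Under these hypotheses, the Li--Yau estimates \cite{LY} give, for $\theta=t-s\le1$,
\begin{equation}\label{ly}
C^{-1}\theta^{-n/2}e^{-d^2(x,y)/3\theta}\le H(X;Y)\le C\theta^{-n/2}e^{-d^2(x,y)/5\theta}.
\end{equation}

\section{Heat equations in regular charts}\label{s3}

\begin{definition}
A number $r\in(0,r_0]$ is \emph{regular} at $X$ if there is a smooth embedding $\Phi:\B_r\to M$ with $\Phi(0)=x$ such that the matrix $(g_{ij})$ of $\Phi^*g(s)$ satisfies
\[
|(g_{ij}-\delta_{ij})|+r|(\partial g_{ij})|+r^2|(\dot g_{ij})|\le\tfrac1{100}\qquad\text{on }\B_r\times I_r(t).
\]
The \emph{regularity radius} $\rho(X)$ is half the supremum of the regular numbers.
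\end{definition}

The number $\rho(X)$ is itself regular. Translating charts shows that $\rho$ is lower semicontinuous and that
\begin{equation}\label{slow1}
Y\in P_r(X),\ \ r\le\tfrac14\rho(X)\quad\Longrightarrow\quad X\in P_{2r}(Y),\ \ \rho(Y)\ge\tfrac14\rho(X).
\end{equation}
If $Y\in P_{\rho(X)/8}(X)$ and $\rho(Y)>\rho(X)$, we may apply \eqref{slow1} again with $X$ and $Y$ exchanged. Hence
\begin{equation}\label{slow2}
\tfrac14\rho(X)\le\rho\le4\rho(X)\qquad\text{on }P_{\rho(X)/8}(X).
\end{equation}
On $\M_*$ we also have
\begin{equation}\label{lower}
\rho\ge c\min\{r_{Rm},r_0\}\ \text{ for $\Lambda$-noncollapsed flows},\qquad \rho\ge c\min\{r_h,r_0\}\ \text{ in case (S)}.
\end{equation}
The second bound follows from the definition of $r_h$. For the first, put $r=\min\{r_{Rm}(X),r_0\}$. Theorem~\ref{bam}(iv) and \cite{CGT} bound the injectivity radius at $X$ below by $cr$. Shi's estimates \cite{Shi} bound the derivatives of the curvature at this scale. So normal coordinates of $g(t)$ give a regular chart of radius $c'r$.

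\begin{proposition}\label{local}
For $1<p<\infty$ and $u\in\D$,
\[
\|\dot u\|_{L^p}+\|\nabla^2u\|_{L^p}\le C(n,p)\{\|\square u\|_{L^p}+\|\rho^{-1}\nabla u\|_{L^p}\}.
\]
\end{proposition}

\begin{proof}
Extend $u$ by zero to $\M$ and put $f=\square u$. Fix $X$, set $r=\rho(X)/100$, and work in a regular chart of radius $\rho(X)$. Let $m(s)$ be the average of $u(\cdot,s)$ against a standard bump function supported in $\B_{3r}$. Using $\dot u=f+\Delta u$ and integrating by parts once, we get
\[
|\dot m(s)|\le Cr^{-n}\int_{\B_{3r}}\big(|f|+r^{-1}|\nabla u|\big).
\]
Also $\|u-m\|_{L^p(\B_{3r})}\le Cr\|\nabla u\|_{L^p(\B_{3r})}$ on each time slice. The interior $W^{2,1}_p$ estimate \cite[Chapter VII]{Lie}, applied to $u-m$, and \eqref{slow2} now give
\[
\int_{P_r(X)}|\nabla^2u|^p\le C\int_{P_{4r}(X)}\big(|f|^p+|\rho^{-1}\nabla u|^p\big).
\]
Multiply by $\rho(X)^{-n-2}$ and integrate over $X\in\M$. By \eqref{slow1} and \eqref{slow2}, for each $Z$,
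\[
P_{\rho(Z)/800}(Z)\subset\{X:Z\in P_{\rho(X)/100}(X)\}\subset\{X:Z\in P_{\rho(X)/25}(X)\}\subset P_{\rho(Z)/3}(Z).
\]
The two outer sets have measure comparable to $\rho(Z)^{n+2}$, and $\rho(X)$ is comparable to $\rho(Z)$ on the two inner ones. Fubini's theorem gives the bound for $\nabla^2u$. The bound for $\dot u=f+\Delta u$ follows.
\end{proof}

\section{Heat kernel estimate}\label{s4}

For $r\le r_0$ and $X,Y\in\M_*$ define
\[
k_r(X,Y):=\begin{cases}r^{-2}H(X;Y),& r^2/4<t-s\le r^2,\\0,&\text{otherwise.}\end{cases}
\]
By \eqref{mass}, $\int k_r\,dY\le1$ and $\int k_r\,dX\le e^K$.

\begin{lemma}\label{exit}
If $r\le\frac14\rho(Y)$, then
\[
\int_{\{\rho(X)<\rho(Y)/4\}}k_r(X,Y)\,dX\le C\,r^2\rho(Y)^{-2}.
\]
\end{lemma}

\begin{proof}
In a regular chart at $Y$ choose $0\le\varphi\le1$ supported in $B_s(y,\rho(Y)/4)$, with $\varphi(y)=1$. We may arrange that $|\Delta\varphi|+|S\varphi|\le C\rho(Y)^{-2}$ for $t\in I_r(s)$. By \eqref{mass},
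\[
\frac d{dt}\int\varphi H(\cdot,t;Y)\,d\mu_t=\int(\Delta\varphi-S\varphi)H(\cdot,t;Y)\,d\mu_t\ge-C\rho(Y)^{-2}.
\]
Hence $\int(1-\varphi)H(\cdot,t;Y)d\mu_t\le e^{Kr^2}-1+Cr^2\rho(Y)^{-2}\le Cr^2\rho(Y)^{-2}$. By \eqref{slow1}, $\rho\ge\rho(Y)/4$ on the support of $\varphi$ at these times.
\end{proof}

\begin{proposition}\label{mom}
Assume the hypotheses of Theorem~\ref{main}(b) or Theorem~\ref{static}(b). For $0<q<4$ and $r\le r_0$,
\begin{equation}\label{moment}
\sup_X\int k_r(X,Y)\rho(Y)^{-q}dY+\sup_Y\int k_r(X,Y)\rho(X)^{-q}dX\le Cr^{-q}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{lower} and \eqref{mass}, we may replace $\rho$ by $r_h$ or $r_{Rm}$. In the static case, cover $M$ by $r$-balls so that at most $e^{Cl}$ of them meet any ball of radius $lr$, $l\geq1$. Then sum Theorem~\ref{cn} against \eqref{ly}.

For a flow, the points occurring in either integral lie in $M\times J$, where $J\subset[-\frac12,0]$ is a closed interval of length at most $r^2$. Put $t_*=\min J-r^2$ and $h=\sqrt{2c_n}$. On $M\times J$ consider the pseudometric
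\[
D(Z,Z'):=W_{t_*}(\nu_{Z;t_*},\nu_{Z';t_*}).
\]

\textit{Step 1. The kernel is Gaussian with respect to $D$.}
Suppose $k_r(X,Y)\ne0$, and let $z$ be a center of $X$ at time $s$. By Theorem~\ref{bam}(i),(ii),
\[
D(X,Y)\le W_s(\nu_{X;s},\delta_y)\le d_s(z,y)+hr.
\]
Therefore
\begin{equation}\label{gaussD}
k_r(X,Y)\le Cr^{-n-2}e^{-D(X,Y)^2/18r^2}.
\end{equation}

\textit{Step 2. A covering.}
We argue as in \cite[Section 9]{B1}. For $Z\in M\times J$ let $z(Z)$ be a center at time $t_*$. Then
\[
|D(Z,Z')-d_{t_*}(z(Z),z(Z'))|\le2hr.
\]
The ball $B_{t_*}(z(Z),2hr)$ has $\nu_{Z;t_*}$-measure at least $\frac34$. By the kernel bound in (ii), its volume is at least $cr^n$.

Choose a maximal family $\{Z_i\}\subset M\times J$ with $D(Z_i,Z_j)\ge6hr$ for $i\ne j$. The balls $B_{t_*}(z(Z_i),2hr)$ are disjoint. So (iii) gives, for every $Z$ and $l\ge1$,
\begin{equation}\label{count}
\#\{i:D(Z,Z_i)\le lr\}\le Cl^ne^{C(n)l^2r^2}.
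\end{equation}
The sets $U_i=\{D(\cdot,Z_i)<6hr\}$ cover $M\times J$, and $U_i\subset P^*(Z_i;6hr)$ by (i). If $r_0$ is small, (v) gives $\int_{U_i}r_{Rm}^{-q}\le Cr^{n+2-q}$.

\textit{Step 3. Summation.}
For every $Z\in M\times J$,
\[
\int_{M\times J}e^{-D(Z,Z')^2/18r^2}r_{Rm}^{-q}(Z')\,dZ'\le Cr^{n+2-q}\sum_ie^{-D(Z,Z_i)^2/36r^2}.
\]
Fix $r_0(n)$ so small that, in addition, $C(n)r_0^2\le\frac1{100}$ in \eqref{count}. Then the last sum is bounded. Taking $Z=X$ and then $Z=Y$, we obtain \eqref{moment} from \eqref{gaussD}.
\end{proof}

In dimension four the gradient estimate improves where $\rho$ is small, because a singular flat cone has no nonconstant linear functions.

\begin{proposition}\label{four}
Assume the hypotheses of Theorem~\ref{static}(b), with $n=4$. For $0\le\gamma<1$, $\phi\in C_c^\infty(M)$ and $\theta=t-s\le r_0^2$,
\begin{equation}\label{Ggamma}
|\nabla P_{s,t}\phi|(x)\le C\theta^{-1/2}\min\{1,\rho(X)/\sqrt\theta\}^\gamma\,\big(P_{s,t}(\phi^2)(x)\big)^{1/2}.
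\end{equation}
\end{proposition}

\begin{proof}
Write $\rho=\rho(X)$. By \eqref{grad} we may assume $\rho\le\sqrt\theta$. Let $w(\cdot,\tau)=P_{s,\tau}\phi$, and let $\omega(r)$ be the oscillation of $w$ on $Q_r=B_r(x)\times[t-r^2,t]$. For $(y,\tau)\in Q_{\sqrt\theta/2}$, the Cauchy--Schwarz inequality and \eqref{ly} give
\[
w(y,\tau)^2\le P_{s,t}(\phi^2)(x)\int_M\frac{H(y,\tau;z,s)^2}{H(x,t;z,s)}\,d\mu(z)\le CP_{s,t}(\phi^2)(x),
\]
since $\frac25>\frac13$. Interior estimates in a regular chart give $|\nabla w|(X)\le C\rho^{-1}\omega(\rho/2)$. So it suffices to find $\lambda\in(0,\frac14)$ such that
\begin{equation}\label{decay}
\omega(\lambda r)\le\lambda^{1+\gamma}\omega(r)
\end{equation}
for all but a bounded number of the radii $r=\lambda^i\sqrt\theta/2\ge\rho/2$.

Let $\mathcal V(r)\in(0,1]$ be the nonincreasing Bishop--Gromov ratio at $x$. For fixed $\eta>0$, all but $C(\eta,\lambda)$ of these radii satisfy
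\begin{equation}\label{goodr}
\rho/\eta\le r\le\eta^2,\qquad\mathcal V(\eta r)-\mathcal V(r/\eta)\le\eta.
\end{equation}
We claim that \eqref{goodr} implies \eqref{decay} for suitable $\lambda(\gamma)$ and $\eta(\gamma,K,v)$.

Otherwise, fix $\lambda$, take counterexamples with $\eta\to0$, and rescale $r$ to $1$. A subsequence converges to a metric cone whose vertex is the limit of the base points \cite{CC}. The singular set is invariant under dilations and has dimension zero by Theorem~\ref{cn}, so it contains at most the vertex. Elsewhere the convergence is $C^{1,\alpha}$ and the limit is Ricci-flat \cite{And}. The cross-section is thus an Einstein $3$-manifold, and the cone is $\R^4/\Gamma$ with $\Gamma$ acting freely on $S^3$. The group $\Gamma$ is nontrivial. If it were trivial, \cite{And} and \eqref{lower} would give $\rho\ge cr$, contrary to \eqref{goodr}.

Normalize the solutions to have range $[0,1]$ on $Q_1$. By the Harnack inequality they are equicontinuous on $Q_{1/2}$, so a subsequence converges uniformly there. The limit lifts to a bounded $\Gamma$-invariant solution of the heat equation on $(\B_{1/2}\setminus\{0\})\times(-\frac14,0]$, and the singularity is removable. Its spatial gradient at the origin is fixed by $\Gamma$, hence zero. So its oscillation on $Q_\lambda$ is at most $C_0\lambda^2$, with $C_0$ absolute. Choosing $\lambda$ with $C_0\lambda^2<\lambda^{1+\gamma}$ gives a contradiction.
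\end{proof}

\section{Singular integrals}\label{s5}

In this section $g(t)$ is as in Theorem~\ref{sing}. The metrics are uniformly equivalent, and we measure distances $d$ and volumes of balls with $g(0)$. Let $\mathcal E,\mathcal F$ be vector bundles with metrics and compatible connections. These may depend on $t$, provided the time derivatives of the metrics are bounded by $K$. Put $\theta=t-s$ and
\[
E(X;Y):=C_1|B_{\sqrt\theta}(x)|^{-1}e^{-d^2(x,y)/C_1\theta}.
\]

\begin{definition}\label{defT}
An operator $\T:L^2(\M,\mathcal F)\to L^2(\M,\mathcal E)$ is a \emph{$(C_1,C_2)$-Calder\'on--Zygmund operator} if it has norm at most $C_2$ and is given, off the support of its argument, by a kernel $\K$ with the following properties. The kernel vanishes for $s\geq t$. For $s<t$ it is smooth and, for a fixed $\alpha\in(0,1)$,
\[
\theta|\K|+\theta^2|\partial_t\K|\le E,\qquad
\theta|\K(x,t;Y)-\tau\K(x',t;Y)|\le\Big(\frac{d(x,x')}{\sqrt\theta}\Big)^\alpha E
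\]
whenever $d(x,x')\le\sqrt\theta/C_1$. Here $\tau$ is parallel transport along a minimizing $g(t)$-geodesic.
\end{definition}

After enlarging $C_1$, this class contains the operators of \cite[Definition 5.1]{HW}.

\begin{proof}[Proof of Theorem~\ref{sing}]
\textit{Step 1. The case $p\geq2$.}
By volume comparison, $E$ has bounded integral in $x$ and in $y$, for any value of $C_1$. Let $\delta(X,Y)=\max\{d(x,y),|t-s|^{1/2}\}$. For $\delta(X,X')\le r\le10$, identify the fibres over $X'$ and $X$ by moving in time and then applying $\tau$. This identification and its inverse are uniformly bounded. We claim that
\begin{equation}\label{horm}
\int_{\delta(X,Y)\ge4r}|\K(X;Y)-\tau\K(X';Y)|\,dY\le C.
\end{equation}
Fix a large $A=A(C_1,K)$. On the part where $\theta\ge Ar^2$, the regularity of $\K$ bounds the integral by $C\int_{Ar^2}^\infty r^\alpha\theta^{-1-\alpha/2}d\theta$. On the rest we bound the two kernels separately. There $Y$ is at $\delta$-distance at least $3r$ from $X$ and $X'$, which gives the bound $C\int_0^{(A+1)r^2}\theta^{-1}e^{-r^2/C\theta}d\theta$. This proves \eqref{horm}.

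Write $f=\sum f_i$, where the $f_i$ have disjoint supports in $B_i\times[-1,0]$ and the $B_i$ are unit balls whose doubles have bounded overlap. The sum $\sum_i1_{M\setminus2B_i}\T f_i$ is controlled by the kernel $|\K|1_{\{d\ge1\}}$, which is bounded on $L^p$ by Schur's test.

Each $2B_i\times[-1,0]$ is a space of homogeneous type for $\delta$, with uniform constants. Inequality \eqref{horm} is H\"ormander's condition for the adjoint of $1_{2B_i}\T1_{B_i}$. The Calder\'on--Zygmund decomposition \cite[Chapter III]{CW} therefore shows that this adjoint is of weak type $(1,1)$. In that argument, means over a ball are taken after identifying the fibres with the fibre at its center. Interpolation, duality and summation over $i$ finish the proof for $p\geq2$.

\textit{Step 2. A family of operators on the flat unit torus.}
Choose a real $\psi\in C_c^\infty((1,2))$ with $\int\psi=0$ and $a:=\int\psi(\theta)e^{-2\pi i\theta}d\theta\neq0$. Put $\psi_j(\theta)=4^j\psi(4^j\theta)$. For $N\ge2$, let $b$ be smooth and $1$-periodic, with $0\le b\le1$ and $\int_0^1b^2=1/N$, and supported in $[0,2/N]+\mathbb Z$. For $0<h\le4^{-N}$ put $b_h(s)=b(s/h)$ and
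\[
\K(X;Y)=H(X;Y)\,b_h(s)\sum_{j=1}^N\psi_j(t-s)\cos(2\pi4^js).
\]
The $\psi_j$ have disjoint supports, so the kernel bounds hold with $C_1=C_1(n,\psi)$.

Given $\phi\in L^2(\M)$, extended by zero in time, set $G_j(\cdot,s)=\int\psi_j(\theta)e^{\theta\Delta}\phi(\cdot,s+\theta)\,d\theta$. For $\operatorname{Re}\zeta\ge0$ we have $|\int\psi(\theta)e^{-\zeta\theta}d\theta|\le C\min\{|\zeta|,|\zeta|^{-1}\}$. So Plancherel's theorem gives
\[
\sum_j\|G_j\|_2^2\le C\|\phi\|_2^2,\qquad\|\partial_sG_j\|_2\le C4^j\|\phi\|_2.
\]
Applying the one-dimensional Sobolev inequality on each period of $b_h$, we get
\[
\|\T^*\phi\|_2^2\le N\sum_j\int b_h^2G_j^2\le C\sum_j\big(\|G_j\|_2^2+h^2\|\partial_sG_j\|_2^2\big)\le C\|\phi\|_2^2.
\]
Thus $C_2$ is independent of $N$ and $h$.

\textit{Step 3. Failure for $p<2$.}
Take $f(y,s)=b_h(s)$, so that $\|f\|_p\le CN^{-1/p}$. As $h\to0$, $\T f$ converges boundedly on $\M'$ to
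\[
N^{-1}\sum_{j=1}^N\operatorname{Re}\big(ae^{2\pi i4^jt}\big).
\]
All $L^p$ norms of a lacunary series are comparable \cite[Chapter V]{Zyg}, so this function has $L^p(\M')$ norm at least $cN^{-1/2}$. The ratio $N^{1/p-1/2}$ is unbounded for $p<2$.
\end{proof}

\section{The Calder\'on--Zygmund inequalities}\label{s6}

In this section norms are taken over $\M_*$ unless indicated otherwise.

\begin{lemma}\label{L2}
In cases {\rm(R)} and {\rm(S)}, the map $\square u\mapsto u$, $u\in\D$, extends to a bounded operator $G$ on $L^2(\M_*)$. For $w=Gf$ and $C=C(n,K)$,
\begin{gather}
\|w(\cdot,t)\|_{L^2(M)}\le C\int_{-1/2}^t\|f(\cdot,s)\|_{L^2(M)}\,ds,\label{volt}\\
\|w\|_2+\|\nabla w\|_2+\|\dot w\|_2+\|\nabla^2w\|_2\le C\|f\|_2.\label{energy}
\end{gather}
Moreover, for $\beta(\xi)=\tanh(\xi/\delta)$ with $\delta>0$,
\begin{equation}\label{accr}
\int_{\M_*}e^{-Kt}\beta(w)f\,dX\ge0.
\end{equation}
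\end{lemma}

\begin{proof}
Let $w\in\D$ and $f=\square w$. Integration by parts and Bochner's formula give
\begin{align*}
\frac d{dt}\int_Mw^2&=\int_M\big(2wf-2|\nabla w|^2-Sw^2\big),\\
\frac d{dt}\int_M|\nabla w|^2&=-\int_M\big(2|\nabla^2w|^2+2f\Delta w+Q(\nabla w,\nabla w)\big).
\end{align*}
Here $Q=2Rc$ in case (S). In case (R) the variation of the metric cancels the Ricci term, and $Q=Rg$. In both cases $Q\ge-2Kg$. Since $|\Delta w|\le\sqrt n|\nabla^2w|$, we obtain \eqref{volt} and \eqref{energy}. With $B(\xi)=\int_0^\xi\beta\ge0$, we have
\[
\frac d{dt}\Big(e^{-Kt}\int_MB(w)\Big)=e^{-Kt}\int_M\big(\beta(w)f-\beta'(w)|\nabla w|^2-(S+K)B(w)\big).
\]
Integrating in time gives \eqref{accr}.

All three inequalities pass to $L^2$ limits, so it remains to show that $\square\D$ is dense. Let $v\in L^2$ be orthogonal to it. Then $v$, extended by zero to $t>0$, is a distributional solution of $\dot v+\Delta v-Sv=0$. Hence $v$ is smooth and $v(\cdot,0)=0$. For a compactly supported Lipschitz function $\chi$ on $M$,
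\[
\frac d{dt}\int_M\chi^2v^2\ge-K\int_M\chi^2v^2-2\int_M|\nabla\chi|^2v^2.
\]
The metrics are complete and uniformly equivalent, so we may let $\chi\uparrow1$ with $\sup|\nabla\chi|\to0$. Integrating backwards from $t=0$ gives $v=0$.
\end{proof}

The following obstacle decomposition replaces the Calder\'on--Zygmund decomposition. It uses no doubling property.

\begin{lemma}\label{obst}
Let $f\in L^1\cap L^2(\M_*)$ and $\lambda>0$. There is $b\in L^2$ such that $w=G(f-b)$ satisfies
\[
\|b\|_2^2\le e^{K/2}\lambda\|f\|_1,\qquad\lambda\,|\{w\ne0\}|\le e^{K/2}\|f\|_1.
\]
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. By \eqref{volt}, the map $w\mapsto G(f-\lambda\tanh(w/\varepsilon))$ is a contraction of $L^2(e^{-At}dX)$ for large $A$. Let $w_\varepsilon$ be its fixed point, and put $b_\varepsilon=\lambda\tanh(w_\varepsilon/\varepsilon)$. Apply \eqref{accr} to $w_\varepsilon=G(f-b_\varepsilon)$ and let $\delta\to0$. Since $b_\varepsilon$ has the sign of $w_\varepsilon$, monotone convergence gives
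\[
\|b_\varepsilon\|_1\le e^{K/2}\|f\|_1,\qquad\text{and so}\qquad\|b_\varepsilon\|_2^2\le e^{K/2}\lambda\|f\|_1.
\]
Along a sequence $\varepsilon\to0$, the $b_\varepsilon$ converge weakly in $L^2$ to some $b$. By \eqref{energy} and Rellich's theorem, we may assume that $w_\varepsilon\to w=G(f-b)$ almost everywhere. Then $|b_\varepsilon|\to\lambda$ almost everywhere on $\{w\ne0\}$, and Fatou's lemma gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main}(a) and~\ref{static}(a)]
Put $Tf=(\partial_tGf,\nabla^2Gf)$, and take $b,w$ from Lemma~\ref{obst}. The derivatives of a Sobolev function vanish almost everywhere on its zero set. Applying this to $w$, and then to $\nabla w$ on time slices, we see that $Tf=Tb$ almost everywhere on $\{w=0\}$. By \eqref{energy},
\[
|\{|Tf|>\lambda\}|\le|\{w\ne0\}|+\lambda^{-2}\|Tb\|_2^2\le C(n,K)\lambda^{-1}\|f\|_1.
\]
Marcinkiewicz interpolation gives $\|Tf\|_p\le C(n,p,K)\|f\|_p$ for $1<p\le2$.

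For $u\in C_c^\infty(\M)$, choose a cutoff $\eta(t)$ supported in $(-\frac12,0]$ and equal to $1$ on $[-\frac14,0]$. Then $\eta u=G(\eta\square u+\dot\eta u)$, and \eqref{CZ} and \eqref{weak} follow. Recall that $K=2n$ in case (R).
\end{proof}

We turn to $p>2$. By \eqref{grad}, estimate \eqref{Ggamma} always holds with $\gamma=0$.

\begin{proposition}\label{trace}
Suppose that \eqref{moment} holds for all $0<q<4$ and that \eqref{Ggamma} holds for some $\gamma\in[0,1)$. Let $p>2$ satisfy $(1-\gamma)p<4$. If $u\in\D$ is supported in a time interval of length at most $r_0^2$, then
\[
\|\rho^{-1}\nabla u\|_p\le C\|\square u\|_p.
\]
\end{proposition}

\begin{proof}
Let $f=\square u$. For $j\ge0$ set
\[
r_j=2^{-j}r_0,\qquad\sigma_j=r_j/\rho,\qquad A_j\phi(X)=\int k_{r_j}(X,Y)\phi(Y)\,dY.
\]
Choose $(1-\gamma)p<q_1<q<4$. Define $\Theta(\sigma)=\sigma^2$ for $\sigma\le1$, and $\Theta(\sigma)=\sigma^{q_1}$ for $\sigma\ge1$.

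\textit{Step 1. A pointwise bound.}
On the support of $u$, Duhamel's formula involves only $t-s\le r_0^2$. Split the time integral dyadically, and use \eqref{Ggamma} and the Cauchy--Schwarz inequality. This gives
\[
\rho^{-1}|\nabla u|\le C\sum_j\min\{\sigma_j,\sigma_j^{1-\gamma}\}\,(A_jf^2)^{1/2}.
\]
The function $\min\{\sigma,\sigma^{1-\gamma}\}\Theta(\sigma)^{-1/p}$ decays like a power as $\sigma\to0$ and as $\sigma\to\infty$. At each point the $\sigma_j$ form a geometric sequence. So H\"older's inequality in $j$ gives
\begin{equation}\label{pt}
|\rho^{-1}\nabla u|^p\le C\sum_j\Theta(\sigma_j)(A_jf^2)^{p/2}.
\end{equation}

\textit{Step 2. Inserting a weight.}
Let $a=\min\{1-q_1/q,(p-2)/2\}$ and $a'=2a/(p-2)\le1$. By H\"older's inequality and the first bound in \eqref{moment},
\[
(A_jf^2)^{p/2}\le A_j(|f|^p\rho^a)\,\big(A_j\rho^{-a'}\big)^{(p-2)/2}\le CA_j(|f|^p\sigma_j^{-a}).
\]
Inserting this in \eqref{pt} and integrating, we obtain
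\begin{equation}\label{schur}
\int|\rho^{-1}\nabla u|^p\le C\int|f(Y)|^p\sum_j\sigma_j(Y)^{-a}F_j(Y)\,dY,
\end{equation}
where $F_j(Y):=\int\Theta(\sigma_j(X))k_{r_j}(X,Y)\,dX$.

\textit{Step 3. We have $F_j\le C\min\{1,\sigma_j^{2a}\}$.}
Since $\Theta(\sigma)\le1+\sigma^{q_1}$, the second bound in \eqref{moment} gives $F_j\le C$. Suppose now that $\sigma_j(Y)\le\frac14$. Where $\rho(X)\ge\rho(Y)/4$, we have $\Theta(\sigma_j(X))\le16\sigma_j(Y)^2$. By Lemma~\ref{exit}, the remaining set has mass $m\le C\sigma_j(Y)^2$ for the measure $k_{r_j}(X,Y)dX$. By H\"older's inequality and \eqref{moment}, it contributes at most
\[
m+m^{1-q_1/q}\Big(\int\sigma_j(X)^qk_{r_j}(X,Y)\,dX\Big)^{q_1/q}\le C\sigma_j(Y)^{2a}.
\]

By Step 3, the sum in \eqref{schur} is at most $C\sum_j\min\{\sigma_j^{-a},\sigma_j^a\}\le C$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main}(b) and~\ref{static}(b)]
By parts (a) we may assume $p>2$. Proposition~\ref{mom} gives \eqref{moment}. For $p<4$ take $\gamma=0$. In the static case with $n=4$, Proposition~\ref{four} allows us to choose $\gamma$ with $(1-\gamma)p<4$ for any $p$.

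Choose finitely many cutoffs $\eta_i(t)$ that sum to $1$ on $[-\frac14,0]$, each supported in a subinterval of $(-\frac12,0]$ of length at most $r_0^2$. Apply Propositions~\ref{local} and~\ref{trace} to each $\eta_iu$, and use $\square(\eta_iu)=\eta_i\square u+\dot\eta_iu$. Summing over $i$ gives \eqref{CZ}.
\end{proof}

\section{Applications and counterexamples}\label{s7}

\begin{proof}[Proof of Corollary~\ref{cor}]
For $0<t<T$ we have $\N_{x,t}(t)\ge\inf_{0<\tau\le T}\mu(g(0),\tau)=:-\Lambda$, and $\Lambda<\infty$ because $M$ is closed. The Nash entropy is invariant under parabolic rescaling. Rescale $[0,T']$ to $[-1,0]$, apply Theorem~\ref{main}(b), and let $T'\uparrow T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Let $(N,g,F)$ be the cigar or the three-dimensional Bryant soliton \cite[Chapter 4]{CLN}, normalized by
\[
Rc=\nabla^2F,\qquad R+|\nabla F|^2=1,\qquad\min F=0.
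\]
The curvature is bounded and $R>0$. The potential $F$ is proper and grows linearly. For $a\ge1$ we have $|\{F\le a\}|\le Ca^\kappa$, where $\kappa=1$ for the cigar and $\kappa=2$ for the Bryant soliton. Assume that $p>2$ and $p\ge2\kappa$.

\textit{Step 1. A solution of the heat equation.}
Let $\varphi_t$ be the flow of $-\nabla F$. Then $g(t)=\varphi_t^*g$ is an eternal Ricci flow. The function $z=F\circ\varphi_t+t$ satisfies
\[
\dot z=R=\Delta z,\qquad|\nabla z|\le1.
\]
Hence, for $u=\Psi(z,t)$,
\begin{equation}\label{chain}
\square u=\Psi_t-\Psi_{zz}|\nabla z|^2,\qquad\dot u=\Psi_t+R\,\Psi_z.
\end{equation}
In space-time integrals we identify each slice with $(N,g)$ by $\varphi_t$. Then $z=F+t$.

\textit{Step 2. Test functions.}
Let $m\geq1$ be an integer, $L=4^m$, and $\ell_j=2^j$ for $m<j\le2m$. Thus $\ell_j\le L$ and $\ell_j^2\ge4L$. Choose $\chi\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$, and put
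\[
\Psi(z,t)=\chi(z/L)\sum_j\ell_j\sin(\pi z/\ell_j)\,\chi(t/\ell_j^2).
\]
Then $u$ has compact support. The sets $E_j=\{|z|\le2L,\ |t|\le2\ell_j^2\}$ increase with $j$. On $E_j$ we have $F\le3\ell_j^2$, and over each point of $N$ the time ranges in an interval of length at most $4L$. So $|E_j|\le CL\ell_j^{2\kappa}$. By \eqref{chain},
\[
|\square u|+L^{-2}|u|\le C\sum_j\ell_j^{-1}1_{E_j}\le C\max_j\ell_j^{-1}1_{E_j}.
\]
Since $p\ge2\kappa$, it follows that
\begin{equation}\label{up}
\int\big(|\square u|+L^{-2}|u|\big)^p\le CL\sum_j\ell_j^{2\kappa-p}\le CmL.
\end{equation}
On $\{F\le1,\ |z|\le L\}$ we have $|t|\le L+1\leq\ell_j^2$, so $\dot u=\pi R\sum_j\cos(\pi z/\ell_j)$ there. These cosines are orthogonal on $[-L,L]$. By Jensen's inequality,
\begin{equation}\label{down}
\int|\dot u|^p\ge c\int_{-L}^L\Big|\sum_j\cos(\pi z/\ell_j)\Big|^pdz\ge c\,m^{p/2}L.
\end{equation}

\textit{Step 3. Conclusion.}
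Rescale the time interval $[-14L^2,2L^2]$ parabolically to $[-1,0]$. Then $u$ is supported in $\M'$. By \eqref{up} and \eqref{down}, the constant in \eqref{CZ} is at least $c\,m^{1/2-1/p}$, which tends to infinity. Since $|\dot u|\le|\square u|+\sqrt n|\nabla^2u|$, the Hessian term is also unbounded on its own. The cigar gives failure for $p>2$, and the Bryant soliton for $p\ge4$.

The cigar is a smooth pointed limit of the King--Rosenau flow on $S^2$ \cite[Chapter 4]{CLN}. The Bryant soliton is a smooth pointed limit of rescalings of Perelman's ancient $\kappa$-solution on $S^3$ \cite{Per,ABDS}. Each $u$ has compact support, so it can be transplanted to these closed flows with an arbitrarily small change in the three integrals. An ancient $\kappa$-solution has bounded entropy \cite{Zha}, and the bound on $\N$ is uniform over all base points and scales \cite{CMZ}. So the three-dimensional examples are $\Lambda$-noncollapsed for a single $\Lambda$.

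In higher dimensions, take the product with a flat unit torus and let $u$ be constant along it. The Nash entropy is additive under products, so $\Lambda$ changes by at most $C(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{static}(c)]
By taking products with flat tori, we may assume $n=4$. In $\R^3$ put $N_k=2^k$ and $c_k=4^ke_1$ for $k\ge1$, and define
\[
V(x)=1+\sum_{k\ge1}\sum_{i=1}^{N_k}\frac1{2\,|x-c_k-iN_k^{-2}e_3|}.
\]
The poles are distinct and discrete, and the series converges away from them. The Gibbons--Hawking construction, in the form of \cite{AKL}, gives a smooth hyperk\"ahler $4$-manifold $M$ and a smooth proper map $x:M\to\R^3$. Away from the poles this map is a circle bundle with a connection form $\vartheta$ of period $2\pi$, and
\[
g=V|dx|^2+V^{-1}\vartheta^2,\qquad d\vartheta=*dV.
\]
The metric is Ricci-flat. It is complete because $V\geq1$ makes the proper map $x$ $1$-Lipschitz.

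Near the $k$th cluster use the coordinates $y=N_k(x-c_k)$, and put $U_k=N_k^{-2}V$. For functions of $y$,
\[
\Delta u=U_k^{-1}\Delta_yu,\qquad|\nabla u|^2=U_k^{-1}|\nabla_yu|^2,\qquad\int_Mu\,d\mu=\frac{2\pi}{N_k}\int u\,U_k\,dy.
\]
On $\{|y|\le3\}$ the other clusters contribute a uniformly bounded harmonic function to $V$. So $U_k$ is bounded in $L^1(\B_3)$. Off the segment $[0,e_3]$ it converges locally smoothly to
\[
U(y)=\frac12\int_0^1\frac{ds}{|y-se_3|}.
\]

Take $\chi\in C_c^\infty(\B_3)$ equal to $1$ on $\B_2$, and let $u_k=y_1\chi(y)\in C_c^\infty(M)$. Its Laplacian is supported in $\{2\le|y|\le3\}$, where $U_k$ is uniformly bounded above and below. Hence
\[
N_k\int_M\big(|u_k|^p+|\Delta u_k|^p\big)\le C.
\]
On $\B_2$ we have $|\nabla u_k|=U_k^{-1/2}$, and therefore
\[
|\nabla^2u_k|\ge\big|\nabla|\nabla u_k|\big|=\tfrac12U_k^{-2}|\nabla_yU_k|.
\]
Let $r=|(y_1,y_2)|$. For $\frac13\le y_3\le\frac23$ and $r\le\frac14$ we have $U\le C\log(1/r)$ and $|\nabla_yU|\ge c/r$. By Fatou's lemma,
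\[
\liminf_{k\to\infty}N_k\int_M|\nabla^2u_k|^p\ge c\int_{\B_2}U^{1-2p}|\nabla_yU|^p\,dy\ge c\int_0^{1/4}\frac{r^{1-p}\,dr}{\log^{2p-1}(1/r)}.
\]
The last integral diverges for every $p>2$. So \eqref{ell} fails on $M$ for all these exponents.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And} M. Anderson, \emph{Convergence and rigidity of manifolds under Ricci curvature bounds}, Invent. Math. 102 (1990).

\bibitem{AKL} M. Anderson, P. Kronheimer and C. LeBrun, \emph{Complete Ricci-flat K\"ahler manifolds of infinite topological type}, Comm. Math. Phys. 125 (1989).

\bibitem{ABDS} S. Angenent, S. Brendle, P. Daskalopoulos and N. Sesum, \emph{Unique asymptotics of compact ancient solutions to three-dimensional Ricci flow}, arXiv:1911.00091.

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.

\bibitem{B1} R. Bamler, \emph{Entropy and heat kernel bounds on a Ricci flow background}, arXiv:2008.07093.

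\bibitem{B2} R. Bamler, \emph{Structure theory of non-collapsed limits of Ricci flows}, arXiv:2009.03243.

\bibitem{B3} R. Bamler, \emph{On the fundamental group of non-collapsed ancient Ricci flows}, arXiv:2110.02254.

\bibitem{CZ} A. P. Calder\'on and A. Zygmund, \emph{On the existence of certain singular integrals}, Acta Math. 88 (1952).

\bibitem{CCT} J. Cao, L.-J. Cheng and A. Thalmaier, \emph{Hessian heat kernel estimates and Calder\'on--Zygmund inequalities on complete Riemannian manifolds}, arXiv:2108.13058.

\bibitem{CMZ} P.-Y. Chan, Z. Ma and Y. Zhang, \emph{A local Sobolev inequality on Ricci flow and its applications}, arXiv:2111.05517.

\bibitem{CC} J. Cheeger and T. Colding, \emph{On the structure of spaces with Ricci curvature bounded below. I}, J. Differential Geom. 46 (1997).

\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982).

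\bibitem{CN} J. Cheeger and A. Naber, \emph{Regularity of Einstein manifolds and the codimension 4 conjecture}, Ann. of Math. 182 (2015).

\bibitem{CJLL} R. Chen, R. Jiang, B. Li and H.-Q. Li, \emph{The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds}, arXiv:2609.23503.

\bibitem{CLN} B. Chow, P. Lu and L. Ni, \emph{Hamilton's Ricci flow}, Amer. Math. Soc., 2006.

\bibitem{CW} R. Coifman and G. Weiss, \emph{Analyse harmonique non-commutative sur certains espaces homog\`enes}, Lecture Notes in Math. 242, Springer, 1971.

\bibitem{Fef} C. Fefferman, \emph{The uncertainty principle}, Bull. Amer. Math. Soc. 9 (1983).

\bibitem{GW} M. Gross and P. M. H. Wilson, \emph{Large complex structure limits of K3 surfaces}, J. Differential Geom. 55 (2000).

\bibitem{GP} B. G\"uneysu and S. Pigola, \emph{The Calder\'on--Zygmund inequality and Sobolev spaces on noncompact Riemannian manifolds}, Adv. Math. 281 (2015).

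\bibitem{HW} Y. Han and B. Wang, \emph{The Calder\'on--Zygmund inequalities on evolving Riemannian manifolds}, arXiv:2603.22742.

\bibitem{HW2} Y. Han and B. Wang, \emph{The covariant Riesz transforms on Riemannian manifolds}, arXiv:2603.22963.

\bibitem{HMRV} S. Honda, L. Mari, M. Rimoldi and G. Veronelli, \emph{Density and non-density of $C_c^\infty\hookrightarrow W^{k,p}$ on complete manifolds with curvature bounds}, Nonlinear Anal. 211 (2021).

\bibitem{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986).

\bibitem{Lie} G. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

\bibitem{MMPV} L. Marini, S. Meda, S. Pigola and G. Veronelli, \emph{$L^p$ gradient estimates and Calder\'on--Zygmund inequalities under Ricci lower bounds}, Rev. Mat. Iberoam. 40 (2024).

\bibitem{MV} L. Marini and G. Veronelli, \emph{The $L^p$-Calder\'on--Zygmund inequality on non-compact manifolds of positive curvature}, Ann. Global Anal. Geom. 60 (2021).

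\bibitem{OSS} Y. Ouyang, D. Spector and C. Stockdale, \emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$}, arXiv:2608.18068.

\bibitem{Per} G. Perelman, \emph{Ricci flow with surgery on three-manifolds}, arXiv:math/0303109.

\bibitem{Pig} S. Pigola, \emph{Global Calder\'on--Zygmund inequalities on complete Riemannian manifolds}, S\'emin. Th\'eor. Spectr. G\'eom. 36 (2019--2021).

\bibitem{Shi} W.-X. Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. 30 (1989).

\bibitem{Zha} Y. Zhang, \emph{On equivalence between noncollapsing and bounded entropy for ancient solutions to the Ricci flow}, arXiv:1705.07240.

\bibitem{Zyg} A. Zygmund, \emph{Trigonometric series}, Vol. I, Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
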